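\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\he}{\widehat{e}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{\bf On the Deligne Splitting of Eisenstein-Kronecker Forms:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sheng and Zhou that determines the Deligne
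splitting of the Eisenstein-Kronecker form behind the Gromov-Witten theory of elliptic
curves. The modular weight and the Hodge type are read off from the same eigenvalue of a
trace operator. The proof does not require the polar divisor to have normal crossings.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

For elliptic curves, mirror symmetry has a Hodge-theoretic description in every genus. The
Gromov-Witten generating series were computed in \cite{BO,OP}. Zhou wrote them as integrals
of explicit meromorphic forms \cite{Z1,Z2}, and identified such integrals with one
component of Deligne's splitting \cite{Z3}. Sheng and Zhou \cite{SZ} have recently found
all of the components.

The setting is the following. Let $E$ be an elliptic curve, let $\sD\subseteq E^n$ be a
union of generically translated diagonals, and put $U=E^n-\sD$. A determinant of
Eisenstein-Kronecker functions defines a logarithmic $n$-form $\omega_n$
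(Definition~\ref{dfnomega}). Write $H^n(U)=\bigoplus I^{a,b}$ for the Deligne splitting.
The main theorem of \cite{SZ}, which is Theorem~1.1 and Theorem~5.13 there, reads as follows.

\begin{thm}[Sheng-Zhou; Theorem \ref{thmmain} below]\label{thmintro}
The modular weight components of $\omega_n$ are the explicit forms
$\phi_0,\dots,\phi_{n-1}$ in \eqref{eqnphi}. They are closed, they belong to
$H^0(E^n,\Omega^n_{E^n}(\log\sD))$, and
\[
\omega_n=\sum_{j=0}^{n-1}\phi_j\,,\qquad [\phi_j]\in I^{n,j}H^n(U)\,.
\]
\end{thm}

The only earlier proof known to us is the one in \cite{SZ}. It derives functional relations
from a many-variable Fay identity (Section~2.3 there), and expands the determinant by
counting decorated graphs (Appendix~A). It then finds the Hodge types by an induction on
residues (Section~4), in which the $I^{n,0}$-component is controlled by integral formulas
from \cite{Z2,Z3}. We replace these steps by the following arguments.
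\begin{itemize}
\item The trace of multiplication by $N$ acts on modular weight $j$ and on $I^{\bullet,j}$
by the same power of $N$. This gives the Hodge types when the translation parameter is a
torsion point, and hence in general by continuity (Proposition~\ref{proptype}). The same
trace shows that modular weight is a grading (Lemma~\ref{lemgrading}).
\item The determinant is a residue. Its expansion comes from factoring one Laurent series
into a polar part and a regular part (Lemma~\ref{lemfactor}).
\item The two functional relations that are needed follow at once from the residue theorem
and Liouville's theorem (Lemma~\ref{lemrelations}).
\end{itemize}
No result of \cite{SZ,Z1,Z2,Z3} is used. We quote only general properties of mixed Hodge
structures, which are stated in Section~\ref{secMHS}. The description of the whole space
$F^nH^n(U)$ in \cite[Propositions 4.5, 4.9]{SZ} is not part of Theorem~\ref{thmintro} and
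is not treated here.

The tools themselves are well known. Separating weights by multiplication by $N$, and the
resulting splitting at torsion points, are standard in the theory of the elliptic
polylogarithm \cite{BL,KR,HK}. Closest to our use is \cite[Chapter 3]{BCG}, where the
trace-invariant cohomology of the complement of an elliptic arrangement is shown to be
pure. The factorization is the formal Wiener-Hopf factorization, familiar from Spitzer's
identity and from lattice path enumeration \cite{We,Ba,Ge}. Cyclic products of Kronecker
functions occur in current algebra on the torus \cite{DG}, and the residue theorem is
applied to them in \cite[Section 2.2]{HLZ}.

\subsection*{Structure of the paper}

Section 2 sets up the functions and proves the two relations. Section 3 treats the modular
weight grading. Section 4 determines the Hodge types of the building blocks. Section 5
expands the determinant and concludes the proof.

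\subsection*{Notation and conventions}
\begin{itemize}
\item We put $[n]=\{1,\dots,n\}$. A \emph{cycle} $\gamma=(v_1\cdots v_p)$ is a cyclic
permutation of a nonempty subset of $[n]$. Its length is $|\gamma|=p\geq1$, and
$i\in\gamma$ means that $i$ lies in this subset.
\item A \emph{marked permutation} $(\gamma_0;\gamma_1,\dots,\gamma_h)$ is a permutation of
$[n]$, written as a product of disjoint cycles with fixed points included, in which one
cycle $\gamma_0$ is distinguished. The other $h\geq0$ cycles are unordered.
\item The coefficient of $t^k$ in a Laurent series $P$ is written $[t^k]P$. Cohomology has
complex coefficients.
\end{itemize}

\section{Preliminaries}

\subsection{The Kronecker function}

Let $E=\CC/\Lambda$, where $\Lambda=\ZZ\oplus\ZZ\tau$ and $\operatorname{im}\tau>0$. Let
$\theta$ be the odd Jacobi theta function with $\theta'(0)=1$. It is entire, its zeros are
the points of $\Lambda$ and are simple, and
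\begin{equation}\label{eqntheta}
\theta(x+1)=-\theta(x)\,,\qquad \theta(x+\tau)=-e^{-\pi\ii\tau-2\pi\ii x}\theta(x)\,.
\end{equation}

\begin{dfn}
Put $A(x)=2\pi\ii\operatorname{im}x/\operatorname{im}\tau$. For $x,x_1,\dots,x_p\notin\Lambda$,
define $\he_m$ and $\Psi_m$ by the expansions
\begin{equation}\label{eqnS}
\hS_t(x)=e^{tA(x)}\frac{\theta(x+t)}{\theta(x)\theta(t)}=\sum_{m\geq0}\he_m(x)\,t^{m-1}\,,
\qquad
\prod_{i=1}^p\hS_t(x_i)=\sum_{m\geq0}\Psi_m(x_1,\dots,x_p)\,t^{m-p}\,.
\end{equation}
Thus $\he_0=1$ and $\Psi_m=\sum_{m_1+\dots+m_p=m}\he_{m_1}(x_1)\cdots\he_{m_p}(x_p)$.
\end{dfn}

By \eqref{eqntheta}, $\hS_t(x)$ is $\Lambda$-periodic in $x$, so each $\he_m$ is a smooth
function on $E-\{0\}$. In the variable $t$, the same formulas give
\begin{equation}\label{eqnchi}
\hS_{t+\lambda}(x)=\chi_x(\lambda)\,\hS_t(x)\quad(\lambda\in\Lambda)\,,\qquad
\chi_{\alpha+\beta\tau}(k+\ell\tau)=e^{2\pi\ii(k\beta-\ell\alpha)}
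\quad(\alpha,\beta\in\mathbb{R})\,.
\end{equation}
The map $x\mapsto\chi_x$ is an isomorphism from $E$ onto the group of unitary characters of
$\Lambda$. The poles of $t\mapsto\hS_t(x)$ are the points $\lambda\in\Lambda$. They are
simple, with residue $\chi_x(\lambda)$.

\subsection{Two functional relations}

The first relation below is \cite[Corollary 2.11]{SZ}. The second is the classical
distribution relation.

\begin{lem}\label{lemrelations}
\leavevmode
\begin{enumerate}[i).]
\item If $x_1,\dots,x_p$ and $u=x_1+\dots+x_p$ are nonzero in $E$, then
\begin{equation}\label{eqnloop}
-\Psi_p=\sum_{r=1}^p\he_r(-u)\,\Psi_{p-r}\,.
\end{equation}
\item For $N\geq1$, $m\geq0$ and $x\in E-\{0\}$,
\begin{equation}\label{eqndist}
\sum_{y\in E,\ Ny=x}\he_m(y)=N^{2-m}\,\he_m(x)\,.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
i). By \eqref{eqnchi}, $\hS_t(-u)\prod_i\hS_t(x_i)$ is an elliptic function of $t$ whose
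only pole on $E$ is $0$. Its residue $\sum_{r=0}^p\he_r(-u)\Psi_{p-r}$ therefore vanishes.

ii). Consider $f(t)=\sum_{Ny=x}\hS_t(y)-N\hS_{t/N}(x)$. The sum over $y$ has residue
$\sum_y\chi_y(\lambda)$ at $\lambda\in\Lambda$. By orthogonality of characters, this is
$N^2\chi_x(\lambda/N)$ if $\lambda\in N\Lambda$, and $0$ otherwise. These are also the
residues of $N\hS_{t/N}(x)$, so $f$ is entire. Since $f(t+N\lambda)=\chi_x(\lambda)f(t)$,
it is bounded and hence constant. The constant is $0$ because $\chi_x\neq1$. Now take the
coefficient of $t^{m-1}$.
\end{proof}

\subsection{The arrangement}

Fix $c=(c_{k,\ell})_{k,\ell\in[n]}\in E^{n^2}$. On $E^n$, with coordinates $z=(z_1,\dots,z_n)$, put
\[
s_{k,\ell}=z_k-z_\ell+c_{k,\ell}\,,\qquad \sD=\bigcup_{k\neq\ell}\{s_{k,\ell}=0\}\,,\qquad
U=E^n-\sD\,,\qquad \Omega=dz_1\wedge\dots\wedge dz_n\,.
\]

\begin{dfn}
For a cycle $\gamma=(v_1\cdots v_p)$, set
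\[
s_\gamma=(s_{v_1,v_2},s_{v_2,v_3},\dots,s_{v_p,v_1})\,,\qquad
c_\gamma=\sum_{i\in\gamma}c_{i,\gamma(i)}\,,\qquad \Psi_{m,\gamma}=\Psi_m\circ s_\gamma\,.
\]
The entries of $s_\gamma$ add up to the constant $c_\gamma$.
\end{dfn}

Our only assumption on $c$ is that
\begin{equation}\label{eqnhyp}
c_\gamma\neq0\ \text{in } E\quad\text{for every cycle }\gamma\,.
\end{equation}
This holds for the generic parameters of \cite{SZ}, for which the $c_{k,k}$ are nonzero and
the hypersurfaces $\{s_{k,\ell}=0\}$ are distinct and cross normally. Indeed, if
$c_\gamma=0$ and $|\gamma|=p\geq2$, then $p$ of these hypersurfaces meet in codimension $p-1$.

\section{The grading by modular weight}

\begin{dfn}[{\cite[Definitions 3.3, 3.9]{SZ}}]
Let $\Gamma$ be a set of ordered pairs $(k,\ell)$ with $k\neq\ell$ which, viewed as
unoriented edges, form a forest on $[n]$. In particular $\Gamma$ does not contain both
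$(k,\ell)$ and $(\ell,k)$. A \emph{forest monomial} is a product
$\prod_{(k,\ell)\in\Gamma}\he_{m_{k,\ell}}(s_{k,\ell})$ with all $m_{k,\ell}\geq1$. Its
\emph{modular weight} is $\sum m_{k,\ell}$. Let $M_j\subseteq C^\infty(U)$ be the span of
the forest monomials of modular weight $j$.
\end{dfn}

The next lemma serves only to show that modular weight components are well defined.

\begin{lem}\label{lemgrading}
The sum $\sum_jM_j$ is direct.
\end{lem}

\begin{proof}
Suppose that a finite sum $\sum_{j\geq j_0}f_j$ with $f_j\in M_j$ vanishes on $U$. We show
that $f_{j_0}=0$. Write each $f_j$ as a linear combination of forest monomials of weight
$j$. Let $f_j(z,c')$ be the same combination, with the same numerical coefficients, when
the parameter $c$ in the $s_{k,\ell}$ is replaced by $c'$.

For a forest $\Gamma$, the differences $z_k-z_\ell$ with $(k,\ell)\in\Gamma$, together with
one $z_k$ from each connected component, define an automorphism of $E^n$. Applying
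\eqref{eqndist} in these coordinates, one edge at a time, gives
\[
\sum_{w\in E^n,\ Nw=z}f_j(w,c)=N^{2n-j}f_j(z,Nc)\,,
\]
provided that $z_k-z_\ell+Nc_{k,\ell}\neq0$ for all $k\neq\ell$. Under this condition every
$w$ in the sum lies in $U$, so
\[
\sum_{j\geq j_0}N^{j_0-j}f_j(z,Nc)=0\,.
\]
By Dirichlet's approximation theorem there is a sequence $N\to\infty$ with $Nc\to c$. For
fixed $z\in U$ the condition eventually holds along this sequence, and the limit is
$f_{j_0}(z,c)=0$.
\end{proof}

\section{Cohomology classes of the building blocks}

\subsection{Review of mixed Hodge structures}\label{secMHS}

The Deligne splitting of a mixed Hodge structure is the unique bigrading such that
\[
F^k=\bigoplus_{a\geq k}I^{a,b}\,,\qquad W_k=\bigoplus_{a+b\leq k}I^{a,b}\,,\qquad
\overline{I^{b,a}}\equiv I^{a,b}\mod\bigoplus_{a'<a,\ b'<b}I^{a',b'}\,.
\]
It is preserved by morphisms and is compatible with tensor products
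\cite{De}, \cite[Section 2]{CKS}. We need three standard facts. For the first two, see
\cite{De} and \cite[Chapters 4--6]{PS}.

\begin{itemize}
\item[(H1)] On the cohomology of algebraic varieties, pullbacks and cup products are
morphisms of mixed Hodge structures. Hence pullbacks preserve $I^{a,b}$, and
$I^{a,b}\smile I^{a',b'}\subseteq I^{a+a',b+b'}$.

\item[(H2)] Let $X$ be a smooth connected projective variety of dimension $g$, let $D$ be a
simple normal crossing divisor, and put $V=X-D$. Then
\[
H^0(X,\Omega^g_X(\log D))=F^gH^g(V)=\bigoplus_{q=0}^gI^{g,q}\,.
\]
Integration is a perfect pairing of mixed Hodge structures, with values in $\CC(-g)$,
between $H^g(V)$ and $H^g_{\mathrm{cpt}}(V)=H^g(X,D)$. In particular $\gr^W_{g+q}H^g(V)$ is
dual to $\gr^W_{g-q}H^g(X,D)$. The latter is a subquotient of $H^{g-q}(D^{(q)})$, where
$D^{(q)}$ is the disjoint union of the $q$-fold intersections of components of $D$ and
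$D^{(0)}=X$. The mixed Hodge structure on $H^g(X,D)$ and this subquotient are functorial for
morphisms $X\to X$ that map each component of $D$ into itself.

\item[(H3)] Let $\mathcal X\to B$ be a smooth projective morphism onto a smooth curve. Let
$\mathcal D\subseteq\mathcal X$ be a simple normal crossing divisor whose components, and
all of their intersections, are smooth over $B$. Then $\mathcal X-\mathcal D\to B$ is a
$C^\infty$ fibre bundle, and the cohomology of its fibres is a graded-polarizable variation
of mixed Hodge structure (\cite{StZ}; see \cite[Section 4]{FF} for the dual variation).
In such a variation the $I^{a,b}$ form $C^\infty$ subbundles \cite[Section 4]{Pe}.
\end{itemize}

\subsection{Closedness}

Fix $p\geq1$ and put $g=p-1$. For $u\in E-\{0\}$, set
\[
X_u=\{x\in E^p\mid x_1+\dots+x_p=u\}\,,\qquad D_u=X_u\cap\bigcup_{i=1}^p\{x_i=0\}\,,\qquad
V_u=X_u-D_u\,,
\]
and let $\eta=dx_1\wedge\dots\wedge dx_g$. Any $g$ of the $p$ coordinates identify $X_u$
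with $E^g$. Since the $x_i$ cannot all vanish, $D_u$ is a simple normal crossing divisor.
For $p=1$, the space $V_u$ is a point and $\eta=1$.

\begin{lem}\label{lemclosed}
The restriction of $\Psi_m$ to $V_u$ is holomorphic and has at most simple poles along $D_u$.
Hence $\Psi_m\eta\in H^0(X_u,\Omega^g_{X_u}(\log D_u))$.
\end{lem}

\begin{proof}
Locally on $X_u$, lift the $x_i$ to $\CC$. Their sum is a constant $\tilde u$. Since $A$ is
additive,
\[
\prod_{i=1}^p\theta(x_i)\cdot\sum_{m\geq0}\Psi_m\,t^m
=e^{tA(\tilde u)}\Big(\frac{t}{\theta(t)}\Big)^{p}\,\prod_{i=1}^p\theta(x_i+t)\,.
\]
The right hand side is holomorphic in $(x,t)$ for $t$ near $0$.
\end{proof}

\subsection{Hodge types from the trace operator}

The following takes the place of \cite[Propositions 4.10, 4.11]{SZ}.

\begin{prop}\label{proptype}
For $u\in E-\{0\}$ and $0\leq m\leq g$, the class $[\Psi_m\eta]$ lies in $I^{g,m}H^g(V_u)$.
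\end{prop}

\begin{proof}
The case $p=1$ is trivial, so let $p\geq2$. Suppose first that $u$ is a torsion point, and
choose $N\geq2$ with $Nu=u$. The map $\mu(x)=Nx$ sends $X_u$ to itself, and each component
of $D_u$ to itself. Let $T$ be the transpose of $\mu^*\colon H^g(X_u,D_u)\to H^g(X_u,D_u)$.
By (H2), $T$ is an endomorphism of the mixed Hodge structure $H^g(V_u)$. We compute it in
two ways.

\emph{On the Deligne splitting.} For $0\leq q\leq g$, a $q$-fold intersection of components
of $D_u$ is identified with $E^{g-q}$ by $g-q$ of the remaining coordinates. There $\mu$ is
multiplication by $N$, which acts on $H^{g-q}(E^{g-q})$ by $N^{g-q}$. By (H2), $T$ acts on
$\gr^W_{g+q}H^g(V_u)$ by $N^{g-q}$. The space $I^{g,q}$ is stable under $T$ and injects into
this graded piece, so $T$ acts on it by the same scalar. These scalars are distinct, and
therefore
\begin{equation}\label{eqneigen}
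I^{g,q}=F^gH^g(V_u)\cap\ker\,(T-N^{g-q})\,.
\end{equation}

\emph{On forms.} We have $\mu^{-1}(V_u)\subseteq V_u$, and $\mu\colon\mu^{-1}(V_u)\to V_u$
is a finite covering. Let $\mu_*$ denote summation over its sheets. If $\xi,\zeta$ are closed
$g$-forms on $V_u$ and $\zeta$ has compact support, then
$\int\xi\wedge\mu^*\zeta=\int\mu_*\xi\wedge\zeta$. Hence $T[\xi]=[\mu_*\xi]$. As
$\mu^*\eta=N^g\eta$,
\[
\mu_*(\Psi_m\eta)(x)=N^{-g}\sum_{y\in X_u,\ Ny=x}\Psi_m(y)\;\eta\,.
\]
Since $m<p$, each monomial $\prod_i\he_{m_i}(y_i)$ of $\Psi_m(y)$ has some $m_k=0$. Use the
$y_i$ with $i\neq k$ as coordinates on $X_u$. They run independently over the solutions of
$Ny_i=x_i$, so by \eqref{eqndist} the summation multiplies the monomial by $N^{2g-m}$. Thus
\[
T[\Psi_m\eta]=N^{g-m}[\Psi_m\eta]\,.
\]
The class lies in $F^g$ by Lemma~\ref{lemclosed}, so \eqref{eqneigen} proves the claim for
torsion $u$.

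Now let $u$ vary. The pairs $(X_u,D_u)$ are the fibres of the sum map $E^p\to E$ over
$B=E-\{0\}$. Any intersection of fewer than $p$ of the divisors $\{x_i=0\}$ is smooth over
$B$, and the intersection of all of them is empty over $B$. So (H3) applies. The form
$\Psi_m\eta$ is smooth on $(E-\{0\})^p$ and closed on each $V_u$. Its periods are therefore
continuous in $u$, and its classes form a continuous section of the cohomology bundle. By
(H3), the components of this section other than the one in $I^{g,m}$ are continuous. They
vanish at the torsion points, which are dense in $B$, so they vanish everywhere.
\end{proof}

\section{Application: the Gromov-Witten form}

\begin{dfn}[{\cite[Definition 5.1, Lemma 5.11]{SZ}}]\label{dfnomega}
Let $\mathbf 1\in\CC^n$ be the column vector of ones, and put
\[
\omega_n=(\det Z_n)\,\Omega\,,\qquad
Z_n=\begin{pmatrix}0&\mathbf 1^{\top}\\-\mathbf 1&\big(\he_1(s_{k,\ell})\big)_{k,\ell\in[n]}\end{pmatrix}.
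\]
For $0\leq j\leq n-1$, put
\begin{equation}\label{eqnphi}
\phi_j=(-1)^{n-1}\sum_{(\gamma_0;\gamma_1,\dots,\gamma_h)}\
\sum_{\substack{1\leq r_k\leq|\gamma_k|\\ r_1+\dots+r_h=n-1-j}}
\Psi_{|\gamma_0|-1,\gamma_0}\prod_{k=1}^h\he_{r_k}(-c_{\gamma_k})\,
\Psi_{|\gamma_k|-r_k,\gamma_k}\cdot\Omega\,,
\end{equation}
where the outer sum runs over the marked permutations of $[n]$.
\end{dfn}

A marked permutation is a triple $(S,\tau,\sigma)$ in the notation of \cite{SZ}, with
$\tau=\gamma_0$ a cycle on $S$ and $\sigma=\gamma_1\cdots\gamma_h$.

\subsection{Expansion of the determinant}

\begin{lem}\label{lemfactor}
Let $K$ be an $n\times n$ matrix over $\CC((t))$ whose principal minors have at most simple
poles. For a cycle $\gamma$, put $P_\gamma=\prod_{i\in\gamma}K_{i,\gamma(i)}$. Then
\[
[t^{-1}]\det K=(-1)^{n-1}\sum_{(\gamma_0;\gamma_1,\dots,\gamma_h)}
\big([t^{-1}]P_{\gamma_0}\big)\prod_{k=1}^h\big(-[t^0]P_{\gamma_k}\big)\,.
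\]
\end{lem}

\begin{proof}
Work over the commutative ring $R=\CC[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$. Put
$y_S=\prod_{i\in S}y_i$ for $S\subseteq[n]$, and define $y_\gamma$ in the same way. A product
of $y_\gamma$'s vanishes unless the cycles are disjoint, and a permutation of $S$ with $k$
cycles has sign $(-1)^{|S|-k}$. Hence the product over all cycles
\[
G:=\prod_\gamma(1-y_\gamma P_\gamma)=\sum_{S\subseteq[n]}(-1)^{|S|}\,y_S\det(K_{k,\ell})_{k,\ell\in S}
\]
has at most a simple pole. Write $P_\gamma=P_\gamma^-+P_\gamma^+$ with
$P_\gamma^-\in t^{-1}\CC[t^{-1}]$ and $P_\gamma^+\in\CC[[t]]$. Since $y_\gamma^2=0$,
\[
G=G^-G^+\,,\qquad G^\pm=\prod_\gamma(1-y_\gamma P_\gamma^\pm)\,.
\]
The series $G^+$ has the inverse $\prod_\gamma(1+y_\gamma P_\gamma^+)$ in $R[[t]]$. So $G^-$,
which is a polynomial in $t^{-1}$, also has at most a simple pole. It therefore equals the
sum of its first two terms:
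\[
G^-=1-t^{-1}\sum_\gamma y_\gamma\,[t^{-1}]P_\gamma\,.
\]
Multiplying by $G^+$, we find
\[
[t^{-1}]G=-\Big(\sum_\gamma y_\gamma\,[t^{-1}]P_\gamma\Big)\prod_\gamma\big(1-y_\gamma\,[t^0]P_\gamma\big)\,.
\]
Comparing the coefficients of $y_1\cdots y_n$ gives the lemma.
\end{proof}

The next identity is equivalent to \cite[Theorem 5.6 (i)]{SZ}.

\begin{prop}\label{propdet}
Under \eqref{eqnhyp}, $\omega_n=\sum_{j=0}^{n-1}\phi_j$.
\end{prop}

\begin{proof}
Fix $z\in U$ and take $K=\big(\hS_t(s_{k,\ell})\big)=t^{-1}\mathbf 1\mathbf 1^{\top}+L(t)$.
Here $L(t)$ is regular at $t=0$, and $L(0)=\big(\he_1(s_{k,\ell})\big)$. Adding $t^{-1}$
times the first row to the other rows gives the familiar identity
\[
\det\begin{pmatrix}t&\mathbf 1^{\top}\\-\mathbf 1&L(t)\end{pmatrix}=t\det K\,.
\]
So $\det K$ has at most a simple pole, with residue $\det Z_n$. The same identity for the
principal submatrices shows that Lemma~\ref{lemfactor} applies. By \eqref{eqnS} and
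\eqref{eqnloop},
\[
[t^{-1}]P_\gamma=\Psi_{|\gamma|-1,\gamma}\,,\qquad
-[t^0]P_\gamma=-\Psi_{|\gamma|,\gamma}=\sum_{r=1}^{|\gamma|}\he_r(-c_\gamma)\,\Psi_{|\gamma|-r,\gamma}\,.
\]
Substitute these into Lemma~\ref{lemfactor} and group the terms by $r_1+\dots+r_h$, which
lies between $0$ and $n-1$.
\end{proof}

\subsection{The splitting on the level of forms}

\begin{thm}\label{thmmain}
Assume \eqref{eqnhyp}. Then $\omega_n=\sum_{j=0}^{n-1}\phi_j$, and the following hold for each $j$.
\begin{enumerate}[i).]
\item The form $\phi_j$ is holomorphic and closed on $U$, with at most simple poles along
$\sD$. In particular $\phi_j\in H^0(E^n,\Omega^n_{E^n}(\log\sD))$ when $\sD$ has simple
normal crossings.
\item The form $\phi_j$ is the $M_j\Omega$-component of $\omega_n\in\bigoplus_kM_k\Omega$.
\item The class $[\phi_j]$ lies in $I^{n,j}H^n(U)$. Thus $[\omega_n]=\sum_j[\phi_j]$ is the
Deligne splitting of $[\omega_n]$.
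\end{enumerate}
\end{thm}

\begin{proof}
The decomposition is Proposition~\ref{propdet}. By \eqref{eqnphi}, $\phi_j$ is a linear
combination, with constant coefficients, of forms
\begin{equation}\label{eqnterm}
\prod_{k=0}^h\Psi_{m_k,\gamma_k}\cdot\Omega\,,\qquad 0\leq m_k<|\gamma_k|\,,\qquad
m_0+\dots+m_h=j\,,
\end{equation}
where $\gamma_0,\dots,\gamma_h$ are the cycles of a permutation $\sigma$ of $[n]$.

i). The hypersurfaces $\{s_{i,\sigma(i)}=0\}$ with $\sigma(i)\neq i$ are distinct by
\eqref{eqnhyp}. By Lemma~\ref{lemclosed}, the form \eqref{eqnterm} is holomorphic apart from
at most simple poles along them. A holomorphic form of top degree is closed.

ii). Since $m_k<|\gamma_k|$, every monomial of $\Psi_{m_k,\gamma_k}$ omits an edge of the
cycle $\gamma_k$. The cycles are disjoint, so every monomial in \eqref{eqnterm} is a forest
monomial of weight $j$. Hence $\phi_j\in M_j\Omega$, and Lemma~\ref{lemgrading} gives the claim.

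iii). Let $\gamma=(v_1\cdots v_p)$ be a cycle and let $0\leq m<p$. Then $s_\gamma$ is a
morphism $U\to V_{c_\gamma}$, and
\[
\Psi_{m,\gamma}\,dz_{v_1}\wedge\dots\wedge dz_{v_p}=s_\gamma^*(\Psi_m\eta)\wedge dz_{v_p}\,.
\]
The class $[dz_{v_p}]$ is pulled back from $H^{1,0}(E)$, so it lies in $I^{1,0}$. By
Proposition~\ref{proptype} and (H1), the class of the displayed form lies in $I^{p,m}H^p(U)$.
Up to sign, \eqref{eqnterm} is the wedge product of these forms for
$\gamma_0,\dots,\gamma_h$. By (H1) its class lies in $I^{n,j}H^n(U)$.
\end{proof}

Generic parameters satisfy \eqref{eqnhyp}, so this proves Theorem~\ref{thmintro}.

\begin{rem}
In $\phi_0$ the marked cycle is a fixed point and $r_k=|\gamma_k|$ for all $k$. Since
$\hS_{-t}(-x)=-\hS_t(x)$, we have $\he_m(-x)=(-1)^m\he_m(x)$. The $I^{n,0}$-component of
$[\omega_n]$ is therefore the class of
\[
\phi_0=\sum_{i\in[n]}\ \sum_{\sigma\in\mathfrak S_{[n]\setminus\{i\}}}\
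\prod_{\gamma\text{ a cycle of }\sigma}\he_{|\gamma|}(c_\gamma)\cdot\Omega\,.
\]
This recovers \cite[Theorem 5.6 (ii)]{SZ}.

The parameters relevant to Gromov-Witten theory are $c_{k,\ell}=w_k$, see
\cite[Theorem 5.3]{SZ}. For $n\geq4$ the divisor $\sD$ then fails to have normal crossings,
because $s_{1,3}-s_{1,4}=s_{2,3}-s_{2,4}$. Theorem~\ref{thmmain} still applies, as long as
$\sum_{k\in S}w_k\neq0$ in $E$ for every nonempty $S\subseteq[n]$.
\end{rem}

\begin{ex}
Let $n=3$. For $k<\ell$, let $i$ denote the remaining index. Formula \eqref{eqnphi} gives
\begin{align*}
\phi_2&=\big(\Psi_{2,(123)}+\Psi_{2,(132)}\big)\,\Omega\,,\\
\phi_1&=-\sum_{k<\ell}\big(\he_1(c_{i,i})+\he_1(c_{k,\ell}+c_{\ell,k})\big)
\big(\he_1(s_{k,\ell})+\he_1(s_{\ell,k})\big)\,\Omega\,,\\
\phi_0&=\sum_{k<\ell}\big(\he_2(c_{k,\ell}+c_{\ell,k})+\he_1(c_{k,k})\,\he_1(c_{\ell,\ell})\big)\,\Omega\,.
\end{align*}
\end{ex}

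\end{document}
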